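\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ricci}{Ricci}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Schwarz lemma for harmonic morphisms]{A Schwarz lemma for harmonic morphisms\\ to symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
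{\footnotesize
We prove that every harmonic morphism from a Euclidean space to a non-flat complete locally symmetric space of dimension at least three, for example a round sphere, is constant. More generally, the dilation of a harmonic morphism from any Riemannian manifold to such a space is bounded in terms of the curvature of the domain. Nothing is assumed about the fibres. It follows that harmonic morphisms to these spaces have universally bounded energy on non-collapsed Einstein manifolds.}
\end{quote}

\section*{Introduction}

A map between Riemannian manifolds is a harmonic morphism if it pulls back local harmonic functions to harmonic functions. B.~Fuglede \cite{Fug} and T.~Ishihara \cite{Ish} showed that this happens exactly when the map is harmonic and horizontally weakly conformal. The horizontal conformal factor $\lambda$ is called the \emph{dilation}. Our general reference is \cite{BaiWoo2}.

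Harmonic morphisms to surfaces include the meromorphic functions, and they are correspondingly plentiful. When the codomain has dimension $n\geq3$, one expects rigidity. For one-dimensional fibres this is well understood. R.L.~Bryant \cite{Bry} proved a finiteness theorem for arbitrary domains, and showed that only two types occur on a space form. R.~Pantilie and J.C.~Wood \cite{PanWoo} showed that the same two types are the only ones on an Einstein manifold of dimension at least five.

For fibres of higher dimension, the rigidity results known to us are mainly of two kinds. Those of the first kind impose further conditions on the map, such as totally geodesic fibres, horizontal homothety or polynomial components \cite{KasWas}, \cite{Gud}, \cite{EelYiu}. Those of the second kind require a non-positively curved codomain. Thus R.~Ababou, P.~Baird and J.~Brossard \cite{ABB} proved that a harmonic morphism $\R^m\to\R^n$, $n\geq3$, is polynomial, and the Bochner technique gives vanishing theorems and Schwarz lemmas \cite{GolHar}, \cite{Mus}. For a positively curved codomain, the curvature term in the Bochner formula has the wrong sign.

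We prove (Theorem \ref{thm:main}) that a Schwarz lemma holds nevertheless. \emph{Let $N$ be a non-flat complete locally symmetric space of dimension at least three. If $\phi:M^m\to N$ is a harmonic morphism, and the sectional curvature of $M$ satisfies $|K|\leq r^{-2}$ on a compact ball of radius $r$ about $p$, then}
$$\lambda(p)\leq C(m,N)/r\;.$$
No smallness of the energy or of the image is required, and the fibres may be singular and of any dimension. In particular (Corollary \ref{cor:picard}), \emph{every harmonic morphism $\R^m\to S^n$, $n\geq3$, is constant}. Both statements fail for $n=2$. Together with \cite{ABB}, the theorem shows that any harmonic morphism from $\R^m$ to a complete locally symmetric space of dimension at least three is constant or lifts to a polynomial map.

Section 1 reduces the theorem to a statement about entire harmonic morphisms of bounded dilation, and disposes of all codomains other than the compact symmetric spaces of rank one. These are treated in Section 2. There we continue the map holomorphically to a tube around $\R^m$ in $\C^m$ and apply the maximum principle in the tube. Harmonicity and horizontal conformality turn out to prescribe incompatible rates of blow-up at its boundary when $n\geq3$, so the tube is the whole of $\C^m$. In Section 3 we deduce a compactness theorem and, for Einstein domains, an energy bound which needs no control of the full curvature tensor (Theorem \ref{thm:einstein}). The Appendix supplies the initial tube. We do not obtain a classification on Einstein manifolds, and the case of a general compact codomain remains open (Remark \ref{rem:final}).

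\section{Harmonic morphisms on Euclidean space}

Manifolds are connected and without boundary, $\Delta=\Div\grad$, and metrics are extended to be complex bilinear. Let $\phi:(M^m,g)\to(N^n,h)$ be a harmonic morphism with dilation $\lambda$, so that $|d\phi|^2=n\lambda^2$. For local complex-valued functions $f,f'$ on $N$ we have (see \cite{BaiWoo2})
\begin{equation}\label{e:chain}
\begin{split}
\Delta(f\circ\phi)&=\lambda^2\,(\Delta f)\circ\phi\;,\\
g\bigl(\grad(f\circ\phi),\grad(f'\circ\phi)\bigr)&=\lambda^2\,h(\grad f,\grad f')\circ\phi\;.
\end{split}
\end{equation}

\begin{defn}
We say that $N$ has the \emph{Schwarz property} (for domains of dimension $m$) if there is a constant $C$ such that $\lambda(p)\leq C/r$ whenever $\phi:M^m\to N$ is a harmonic morphism, the closed ball $\overline{B}(p,r)\subseteq M$ is compact, and $|K|\leq r^{-2}$ on it. A harmonic morphism $\R^m\to N$ is \emph{normalized} if $\lambda\leq\lambda(0)=1$.
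\end{defn}

The following is the rescaling argument of L.~Zalcman \cite{Zal} and R.~Brody \cite{Bro}.

\begin{prop}\label{prop:brody}
Suppose that $(N,h)$ is compact or has homogeneous universal cover. If there is no normalized harmonic morphism $\R^m\to N$, then $N$ has the Schwarz property. If $N$ is compact, the same then holds for all metrics in a $C^2$-neighbourhood of $h$.
\end{prop}
\begin{proof}
Suppose not. After scaling the domains, we have harmonic morphisms $\phi_j:M_j\to(N,h_j)$ and compact balls $\overline B(p_j,1)$, on which $|K|\leq1$, with $\lambda_j(p_j)\to\infty$. Here $h_j\to h$ in $C^2$, and $h_j=h$ if $N$ is non-compact. Let $q_j$ be a point of the ball at which $(1-d(p_j,q))\,\lambda_j(q)$ takes its maximum $a_j$, and set $L_j=\lambda_j(q_j)$. Then $L_j\geq a_j\to\infty$.

Multiply the metric of $M_j$ by $L_j^2$. On the ball of radius $a_j$ about $q_j$ we now have $|K|\leq L_j^{-2}$. The dilation equals $1$ at $q_j$, and is at most $a_j/(a_j-s)$ at distance $s$ from $q_j$. The exponential map at $q_j$ is a local diffeomorphism on the ball of radius $a_j$; pull back the metric and the map by it. In harmonic coordinates, a subsequence of the resulting metrics converges locally in $C^1$ to the Euclidean metric on $\R^m$ \cite{JosKar}.

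If $N$ is non-compact, lift the maps to its universal cover and compose with isometries so that the image of the origin is fixed. In either case the maps are locally uniformly Lipschitz, so a subsequence converges locally uniformly. The harmonic map equation gives local $W^{2,q}$ bounds for every $q<\infty$, so the convergence is in $C^1$. The limit is therefore harmonic and horizontally weakly conformal, and it is normalized.
\end{proof}

The next lemma is a standard application of the Bochner technique (cf.\ \cite{Mus}).

\begin{lem}\label{lem:bochner}
If $N$ has scalar curvature $s\leq0$ and there is a normalized harmonic morphism $\phi:\R^m\to N$, then $N$ is flat.
\end{lem}
\begin{proof}
The Bochner formula reads $\frac n2\Delta\lambda^2=|\nabla d\phi|^2-\lambda^4\,s\circ\phi$. Thus $\lambda^2$ is subharmonic and attains its maximum. Hence $\lambda=1$ and $\nabla d\phi=0$. The restriction of $\phi$ to the horizontal $n$-plane through the origin is then a local isometry $\R^n\to N$, and so a Riemannian covering.
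\end{proof}

Harmonic maps between real-analytic manifolds are real-analytic, so they can be complexified locally. This gives the following obstruction.

\begin{lem}\label{lem:null}
Let $N^n$ be real-analytic, $n\geq3$. Suppose that there is a real-analytic function $f:N\to\C$ such that $h(\grad f,\grad f)=0$ and $\Delta f$ is a non-zero constant $c$. Then any harmonic morphism $\phi$ from a domain of $\R^m$ to $N$ is constant.
\end{lem}
\begin{proof}
Suppose that $\lambda(p)\neq0$, and extend everything holomorphically near $p$ and $\phi(p)$. Let $F=f\circ\phi$, let $\xi=\grad F$, and let $H$ be the Hessian matrix of $F$ at $p$. By \eqref{e:chain}, $\xi$ is null and $\Delta F=c\lambda^2$. As $\xi$ is a null gradient, $\nabla_\xi\xi=0$; that is, $\xi(z+t\xi(z))=\xi(z)$. Differentiating this shows that the Hessian of $F$ at $p_t=p+t\xi(p)$ is $H(I+tH)^{-1}$. Hence
\begin{equation}\label{e:rational}
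\lambda^2(p_t)=c^{-1}\trace\bigl(H(I+tH)^{-1}\bigr)\;,
\end{equation}
which is a rational function of $t$ vanishing at infinity.

The vector field $\eta=\lambda^{-2}\xi$ is $\phi$-related to $\grad f$, so its flow maps fibres to fibres. Let $v_M$ and $v_N$ be the volume forms. The Lie derivative along $\eta$ multiplies both $\lambda^2v_M$ and $\phi^*v_N$ by $c$. Hence the flow preserves their quotient, which is $\lambda^{2-n}$ times the volume form of the fibres (cf.\ \cite[\S1.1]{Bry}).

Let $\{U_a\}$ be an orthonormal basis of the vertical space at $p$. The flow of $\eta$ is a reparametrization of that of $\xi$. So, when it takes $p$ to $p_t$, it takes $U_a$ to $(I+tH)U_a$ plus a multiple of $\xi(p)$. Now $\xi(p)$ is null and is orthogonal to $U_a$ and, since $H\xi(p)=0$, to $HU_a$. Therefore
$$\lambda^{2n-4}(p_t)=\lambda^{2n-4}(p)\,\det\bigl((I+tH)U_a\cdot(I+tH)U_b\bigr)\;,$$
a non-zero polynomial in $t$. Since $n\geq3$, this contradicts \eqref{e:rational}.
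\end{proof}

We recall some facts about a simply connected symmetric space $N=G/K$ of compact type. Its metric is induced by an invariant inner product on the Lie algebra of $G$. If $\{X_a\}$ is an orthonormal basis of that algebra, viewed as Killing fields, then $\Delta=\sum X_a^2$ and the inverse metric is $\sum X_a\otimes X_a$. By the Cartan--Helgason theorem \cite[Chapter V, \S4]{Hel}, $L^2(N,\C)$ is multiplicity free, and the highest weights which occur in it form a free semigroup on ${\rm rank}\,N$ linearly independent generators. Let $f,f'$ be highest weight vectors of weights $\Lambda,\Lambda'$, and let $\rho$ be half the sum of the positive roots. Then $ff'$ is a highest weight vector of weight $\Lambda+\Lambda'$. The formula for the Casimir operator, applied to $f$, $f'$ and $ff'$, gives
\begin{equation}\label{e:casimir}
\Delta f=-\langle\Lambda,\Lambda+2\rho\rangle f\;,\qquad h(\grad f,\grad f')=-\langle\Lambda,\Lambda'\rangle ff'\;.
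\end{equation}
Such functions are eigenfunctions in the sense of S.~Gudmundsson and A.~Sakovich \cite{GudSak}.

\begin{prop}\label{prop:rank}
Let $N$ be a non-flat locally symmetric space of dimension at least $3$ and rank $r\geq2$. Then any harmonic morphism from a domain of $\R^m$ to $N$ is constant.
\end{prop}
\begin{proof}
We claim that near any point of $N$ there are complex-valued real-analytic functions $a_1,\dots,a_r$ such that $h(\grad a_j,\grad a_k)=\delta_{jk}$ and the $\Delta a_j$ are constants, not all zero. By homogeneity and the de Rham decomposition, it suffices to construct such functions near one point for each of the three types of symmetric space, allowing all $\Delta a_j$ to vanish in the Euclidean case.

For the Euclidean type, take linear coordinates. For the non-compact type, take the components of the Iwasawa projection onto a maximal flat. This projection is a Riemannian submersion, and its Laplacian is the constant non-zero vector given, up to sign, by the sum of the positive restricted roots with multiplicities. For the compact type, take highest weight vectors $f_j$ with independent weights $\Lambda_j$, near a point where none vanishes. By \eqref{e:casimir}, the gradients of the $\log f_j$ have the constant invertible Gram matrix $-\langle\Lambda_j,\Lambda_k\rangle$, and $\Delta\log f_j=-2\langle\Lambda_j,\rho\rangle\neq0$. So suitable linear combinations of the $\log f_j$ will do.

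We may suppose that $\Delta a_1\neq0$. Then one of $a_1\pm ia_2$ satisfies the hypotheses of Lemma \ref{lem:null}.
\end{proof}

\section{The proof of the main theorem}

We need three lemmas on compact codomains of rank one. On complex vector spaces, a dot denotes the standard bilinear product and $|\cdot|$ the Hermitian norm.

\begin{lem}\label{lem:cross}
Let $N^n$, $n\geq3$, be a simply connected compact symmetric space of rank one. Then there are an isometric immersion $\Phi:N\to\R^\ell$ with $|\Phi|$ constant, a compact set $W$ which spans $\C^\ell$, and positive constants $\mu,\beta$ such that the following hold:

{\rm (i)} $\Delta\Phi=-\mu\Phi$;

{\rm (ii)} $h(\grad f,\grad f)=-\beta f^2$ for $f=w\cdot\Phi$, $w\in W$;

{\rm (iii)} the orthogonal projection onto $d\Phi(T_xN)$ is $P(\Phi(x))$, where $P$ is a matrix-valued quadratic polynomial;

{\rm (iv)} $\alpha=\mu/\beta-1$ satisfies $\alpha\geq2$.
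\end{lem}
\begin{proof}
The highest weights in $L^2(N,\C)$ are $j\Lambda$, $j\geq0$. Put $\beta=\langle\Lambda,\Lambda\rangle$ and $\mu=\langle\Lambda,\Lambda+2\rho\rangle$. By \eqref{e:casimir}, the eigenvalues of $-\Delta$ are $\beta j(j+\alpha)$. The well-known spectra \cite{CahWol} give $\alpha=n-1$ for the sphere, and $\alpha=\frac12(n+d)-1$ for a projective space over the division algebra of real dimension $d\in\{2,4,8\}$. This proves (iv).

Let the components of $\Phi$ be an orthonormal basis of the first real eigenspace, multiplied by a constant. As $N$ is isotropy irreducible, the constant can be chosen to make $\Phi$ isometric \cite{Tak}. The complexified eigenspace is irreducible, so it is spanned by the $G$-orbit $W$ of a highest weight vector. Then (i) is clear and (ii) follows from \eqref{e:casimir}. Finally, $X_a\Phi=A_a\Phi$ for constant matrices $A_a$, and (iii) holds with $P(v)=\sum A_av\otimes A_av$.
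\end{proof}

For the unit sphere, $\Phi$ is the inclusion, $W$ consists of null vectors, $\mu=n$ and $\beta=1$.

Until the statement of Theorem \ref{thm:main}, let $N$ be as in Lemma \ref{lem:cross}, and let $\phi:\R^m\to N$ be a harmonic morphism with bounded dilation. Set $u=\Phi\circ\phi=(u_1,\dots,u_\ell)$. Let $S=\sum_a\nabla u_a\otimes\nabla u_a$ be the $m\times m$ matrix of $\phi^*h$; it is $\lambda^2$ times the horizontal projection. For $F=w\cdot u$, $w\in W$, we have, by \eqref{e:chain},
\begin{gather}
\Delta u=-\mu\lambda^2u\;,\qquad n\lambda^2=\sum_j\partial_ju\cdot\partial_ju\;,\label{e:1}\\
\sum_j\partial_ju\otimes\partial_ju=\lambda^2P(u)\;,\qquad P(u)^2=P(u)\;,\qquad\trace P(u)=n\;,\label{e:2}\\
\nabla F\cdot\nabla F=-\beta\lambda^2F^2\;,\qquad S\,\nabla F=\lambda^2\nabla F\;,\qquad\Div S=\tfrac n2\nabla\lambda^2\;.\label{e:3}
\end{gather}
The last identity holds because $\Delta u\cdot\partial_ju=0$.

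Let $T_R=\{z\in\C^m:|\im z|<R\}$. By Proposition \ref{prop:analytic}, $u$ extends to a bounded holomorphic map on $T_R$ for some $R>0$. Let $R_*\in(0,\infty]$ be the supremum of such $R$. With $\lambda^2$ defined by \eqref{e:1}, the identities \eqref{e:1}--\eqref{e:3} are polynomial in $u$ and its derivatives, so they hold on $T_{R_*}$. For $0\leq R<R_*$, put
$$\Theta(R)=\log\,\sup\bigl\{\,|w\cdot u(z)|\;:\;w\in W,\ |\im z|\leq R\,\bigr\}\;.$$
This function is non-decreasing and, by the Cauchy estimates, locally Lipschitz. As $W$ spans $\C^\ell$, we have
\begin{equation}\label{e:bound}
|u(z)|\leq C_0\,e^{\Theta(|\im z|)}
\end{equation}
for some constant $C_0$.

The following lemma is the heart of the proof.

\begin{lem}\label{lem:touch}
Let $0<R<R_*$. Let $b$ be a smooth function near $R$ such that $\theta=b'(R)>0$ and $\Theta-b$ has a local maximum at $R$. Then
\begin{equation}\label{e:I}
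2\theta^2\leq b''(R)+(m-1)\,\theta/R\;.
\end{equation}
Moreover, there is a constant $C_1$, depending only on $m$ and $N$, such that, for $0<\delta<R_*-R$,
\begin{equation}\label{e:II}
\theta^2\bigl(2R\theta-(n-1)(m-1)\bigr)\leq\frac{C_1}{R\delta}\,e^{2\Theta(R+\delta)}\;.
\end{equation}
\end{lem}
\begin{proof}
Take $w_j\in W$ and $z_j$ with $|\im z_j|\leq R$ such that $|w_j\cdot u(z_j)|\to e^{\Theta(R)}$. By Montel's theorem, a subsequence of the translates $u(\,\cdot+\re z_j)$ converges locally uniformly on $T_{R_*}$. In this proof we write $u$ for the limit. It satisfies \eqref{e:1}--\eqref{e:bound}, and $|w\cdot u(z)|\leq e^{\Theta(|\im z|)}$ for all $w\in W$, with $\Theta$ unchanged. In addition, there are now $w\in W$ and $z_0$ with $|\im z_0|\leq R$ such that $F=w\cdot u$ satisfies $|F(z_0)|=e^{\Theta(R)}$.

In fact $|\im z_0|=R$. Otherwise $\Theta$ would be constant just to the left of $R$, which is impossible since $b'(R)>0$. After a real rotation, $\im z_0=Re_1$. Write $z=(z_1,z')$, and let $\nabla'$ be the gradient with respect to $z'$.

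Let $\psi$ be a branch of $\log F$ near $z_0$. Near $z_0$ we have
$$\re\psi(z)\leq\Theta(R)+b(|\im z|)-b(R)\;,$$
with equality at $z_0$. Comparing first and second derivatives gives, at $z_0$,
\begin{gather}
\nabla\psi=-i\theta e_1\;,\label{e:first}\\
\re\sum_{j,k}\psi_{jk}\zeta_j\zeta_k\leq b''(R)(\im\zeta_1)^2+\frac\theta R\,|\im\zeta'|^2\qquad(\zeta\in\C^m)\;.\label{e:second}
\end{gather}
Let $H=(\psi_{jk}(z_0))_{j,k\geq2}$. In \eqref{e:second}, take first $\zeta=ie_1$, and then $\zeta=(0,e^{it}\zeta')$ with $t$ real. We obtain
\begin{equation}\label{e:H}
-\re\psi_{11}\leq b''(R)\;,\quad|H(\zeta',\zeta')|\leq\frac\theta R\,|\zeta'|^2\;,\quad|\trace H|\leq(m-1)\frac\theta R\;.
\end{equation}

From \eqref{e:1} and \eqref{e:3} we get, near $z_0$,
\begin{equation}\label{e:eikonal}
\nabla\psi\cdot\nabla\psi=-\beta\lambda^2\;,\qquad\Delta\psi=\alpha\,\nabla\psi\cdot\nabla\psi\;.
\end{equation}
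Hence, at $z_0$,
\begin{equation}\label{e:at}
\lambda^2=\theta^2/\beta\;,\qquad-\psi_{11}=\alpha\theta^2+\trace H\;.
\end{equation}
Since $\alpha\geq2$, \eqref{e:I} follows from \eqref{e:H} and \eqref{e:at}.

Next, take the divergence of $S\,\nabla\psi=\lambda^2\nabla\psi$. By \eqref{e:3}, this gives
\begin{equation}\label{e:trace}
\trace(S\,\nabla^2\psi)=\lambda^2\Delta\psi-\tfrac{n-2}2\,\nabla\psi\cdot\nabla\lambda^2\;.
\end{equation}
We evaluate both sides at $z_0$. Differentiating the first equation of \eqref{e:eikonal} and using \eqref{e:first}, we find $\nabla\psi\cdot\nabla\lambda^2=2\lambda^2\psi_{11}$. Also $Se_1=\lambda^2e_1$, so the symmetric matrix $S$ is block diagonal, and the left-hand side of \eqref{e:trace} equals $\lambda^2\psi_{11}+\sum_aH(\nabla'u_a,\nabla'u_a)$. Therefore, by \eqref{e:at},
\begin{align*}
\sum_aH(\nabla'u_a,\nabla'u_a)&=\lambda^2\bigl(\trace H-(n-2)\psi_{11}\bigr)\\
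&=\frac{\theta^2}\beta\bigl((n-2)\alpha\,\theta^2+(n-1)\trace H\bigr)\;.
\end{align*}
Because $n\geq3$, we have $(n-2)\alpha\geq2$. Estimating both sides by \eqref{e:H} and dividing by $\theta/R$, we get
$$\theta^2\bigl(2R\theta-(n-1)(m-1)\bigr)\leq\beta\,|\nabla'u(z_0)|^2\;.$$
Finally, $|\im z|\leq R+\delta$ for $z=z_0+(0,\zeta')$ with $|\zeta'|^2\leq2R\delta$. The Cauchy estimates on this ball, together with \eqref{e:bound}, give \eqref{e:II}.
\end{proof}

For linear equations, holomorphic solutions extend across non-char\-act\-er\-is\-tic boundaries, by a theorem of M.~Zerner \cite{Zer}. Horizontal conformality allows us to adapt his argument.

\begin{lem}\label{lem:extend}
If $R_*<\infty$, then $u$ is unbounded on $T_{R_*}$.
\end{lem}
\begin{proof}
Suppose that $|u|\leq B$ on $T_{R_*}$. Below, constants depend only on $B$, $m$ and $N$. We first show that, in any real orthonormal coordinates,
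\begin{equation}\label{e:normal}
|\partial_1u|\leq C\,|\nabla'u|\qquad\text{on }T_{R_*}\;.
\end{equation}
Fix a point, and put $v=\partial_1u$ and $Q=\sum_{j\geq2}\partial_ju\otimes\partial_ju$. By \eqref{e:2}, $v\otimes v+Q=\lambda^2P(u)$, and $P(u)$ is a projection of rank $n\geq2$. So there is a unit vector $e$ in its image with $v\cdot e=0$, and then $Qe=\lambda^2e$. Hence $|\lambda^2|\leq\|Q\|\leq|\nabla'u|^2$, in the operator norm. It follows that $|v|^2=\|v\otimes v\|\leq(\|P(u)\|+1)\,|\nabla'u|^2$, which proves \eqref{e:normal}.

Let $0<d<R_*$ and $\sigma=\sqrt{R_*d}$. Take any $z_0$ with $|\im z_0|=R_*-d$, and choose coordinates in which $\im z_0$ is a positive multiple of $e_1$. The ball $\{z_0+(0,\zeta'):|\zeta'|<\sigma\}$ lies in $T_{R_*}$. By the Cauchy estimates and \eqref{e:normal}, $|\nabla u|\leq C/\sigma$ on the concentric ball of half the radius. Thus $\hat u(\zeta)=u(z_0+\sigma\zeta)$ solves
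$$\Delta\hat u=-\frac\mu n\Bigl(\sum_j\partial_j\hat u\cdot\partial_j\hat u\Bigr)\hat u\;,$$
and its Cauchy data on $\{\zeta_1=0,\ |\zeta'|<\frac12\}$ are holomorphic and bounded independently of $z_0$ and $d$. By the Cauchy--Kovalevskaya theorem, proved by majorants, there are constants $\varepsilon,B'>0$ such that the Taylor series of $\hat u$ at $0$ converges and is bounded by $B'$ for $|\zeta|<\varepsilon$.

Choose $d$ so small that $\varepsilon\sigma\geq2d$. Then $u$ extends to each ball $\{|z-z_0|<2d\}$ with $|\im z_0|=R_*-d$, with the bound $B'$. If two of these balls meet, their intersection is convex and contains the midpoint of the centres, which lies in $T_{R_*}$. So the extensions agree, and $u$ extends to a bounded holomorphic map on $T_{R_*+d}$. This contradicts the definition of $R_*$.
\end{proof}

We can now state our main result.

\begin{thm}\label{thm:main}
Let $N$ be a non-flat Riemannian manifold of dimension at least $3$ which is \emph{either} complete and locally symmetric, \emph{or} compact with non-positive scalar curvature. For each $m$ there is a constant $C=C(m,N)$ with the following property.

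Let $\phi:M^m\to N$ be a harmonic morphism with dilation $\lambda$. If the closed ball $\overline B(p,r)\subseteq M$ is compact and the sectional curvature satisfies $|K|\leq r^{-2}$ on it, then $\lambda(p)\leq C/r$.
\end{thm}

For $M=\R^m$ we can let $r\to\infty$. Since harmonic morphisms $\R^m\to\R^n$, $n\geq3$, are polynomial \cite{ABB}, we obtain the following.

\begin{cor}\label{cor:picard}
Let $N^n$ be a complete locally symmetric space, $n\geq3$, and let $\phi:\R^m\to N$ be a harmonic morphism. Then \emph{either}

{\rm (i)} $\phi$ is constant, \emph{or}

{\rm (ii)} $N$ is flat and $\phi$ lifts to a polynomial map $\R^m\to\R^n$.
\end{cor}

\begin{rem}
1) The theorem fails for $N=S^2$, as meromorphic functions show, and for flat $N$, as homotheties show. The radial projection $\R^{n+1}\setminus\{0\}\to S^n$, with $\lambda=1/|x|$, shows that the order of the estimate is sharp.

2) Neither half of the harmonic morphism condition is enough. A linear function followed by a geodesic is a non-constant harmonic map $\R^m\to S^n$, and inverse stereographic projection $\R^n\to S^n$ is conformal.

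3) The Schwarz property passes to other codomains. If $N$ is compact, it holds for all nearby metrics, by Proposition \ref{prop:brody}. It also holds for any compact manifold which admits a submersive harmonic morphism to $N$, because dilations multiply under composition. Examples are the Berger spheres of dimension at least five.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:brody}, it suffices to show that there is no normalized harmonic morphism $\phi:\R^m\to N$. Lemma \ref{lem:bochner} does this if the scalar curvature is non-positive, and Proposition \ref{prop:rank} does it if $N$ is locally symmetric of rank at least two. After lifting to the universal cover, we may therefore suppose that $N$ is as in Lemma \ref{lem:cross}. We use the notation above, and show that $u$ is constant.

\emph{Step 1: a growth estimate.} Let $0<R_0<R_*$ and $b(R)=-\frac34\log(R_0-R)$. The function $\Theta-b$ attains its maximum on $[0,R_0)$ at some point $R_1$; put $d=R_0-R_1$. If $R_1>0$, then \eqref{e:I} gives
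$$\frac9{8d^2}\leq\frac3{4d^2}+\frac{3(m-1)}{4dR_1}\;,$$
that is, $R_1\leq2(m-1)d$. So, in any case, $R_1\leq\kappa R_0$, where $\kappa=(2m-2)/(2m-1)<1$. Since $\Theta$ is non-decreasing, it follows that
\begin{equation}\label{e:growth}
\Theta(R)\leq\Theta(\kappa R_0)+\frac34\log\frac{R_0}{R_0-R}\qquad(0\leq R<R_0<R_*)\;.
\end{equation}

\emph{Step 2: $R_*=\infty$.} Suppose that $R_*<\infty$. Letting $R_0\to R_*$ in \eqref{e:growth}, we get
\begin{equation}\label{e:rate}
e^{\Theta(R)}\leq C_2\,(R_*-R)^{-3/4}\qquad(0\leq R<R_*)
\end{equation}
for some constant $C_2$.

Now let $R_*/2<R_0<R_*$ and $b(R)=-(R_0-R)^{1/8}$. As $\Theta$ is Lipschitz on $[0,R_0]$, the maximum of $\Theta-b$ on this interval is attained at some $R_1<R_0$. Again put $d=R_0-R_1$. We claim that $d\geq d_0$ for some $d_0>0$ independent of $R_0$.

We may suppose that $d\leq R_*/4$, so that $R_1\geq R_*/4$. Apply \eqref{e:II} at $R_1$, with $\theta=\frac18d^{-7/8}$ and $\delta=d/2$. For small $d$, the left-hand side is at least a positive constant times $d^{-21/8}$. By \eqref{e:rate}, the right-hand side is at most a constant times $d^{-1}d^{-3/2}=d^{-20/8}$. Neither constant depends on $R_0$, and the claim follows.

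Consequently,
$$\Theta(R_0)\leq\Theta(R_1)+d^{1/8}\leq\Theta(R_*-d_0)+R_*^{1/8}\;.$$
Thus $u$ is bounded on $T_{R_*}$, contrary to Lemma \ref{lem:extend}.

\emph{Step 3: conclusion.} We now know that $u$ is entire. Taking $R=\frac12(1+\kappa)R_0$ in \eqref{e:growth}, we see that $\Theta(qt)\leq\Theta(t)+C_3$ for all $t>0$, where $q=(1+\kappa)/(2\kappa)>1$ and $C_3$ is a constant. Hence $\Theta(R)=O(\log R)$ as $R\to\infty$. By \eqref{e:bound}, $u$ has polynomial growth, so it is a polynomial. It is bounded on $\R^m$, and is therefore constant. This contradicts $\lambda(0)=1$.
\end{proof}

\section{Harmonic morphisms from Einstein manifolds}

Throughout this section, $N$ is as in Theorem \ref{thm:main}. We begin with a consequence which holds for every domain, and then refine the estimate when the domain is Einstein.

\begin{cor}\label{cor:montel}
Let $N$ be compact and let $M$ be any Riemannian manifold. Then the set of harmonic morphisms $M\to N$ is compact in the topology of smooth convergence on compact sets. If $M$ is compact, only finitely many homotopy classes of maps $M\to N$ contain a harmonic morphism.
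\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, the differentials are uniformly bounded on each compact set. Elliptic estimates for the harmonic map equation then bound all higher derivatives, and smooth limits of harmonic morphisms are harmonic morphisms. For the last assertion, note that uniformly close maps are homotopic.
\end{proof}

By contrast, every homotopy class of self-maps of a round sphere contains a harmonic map \cite{FHW}.

We shall use the following theorem of J.~Cheeger and A.~Naber \cite[\S1]{CheNab}. Let $M^m$ be a complete Einstein manifold with $|\Ricci|\leq m-1$ and $\vol B(p,1)>v>0$. Let $r_x$ be the largest $r\leq1$ such that the curvature tensor has norm at most $r^{-2}$ on $B(x,r)$. Then, for every $s<4$ and $0<r\leq1$,
\begin{equation}\label{e:CN}
\vol\{x\in B(p,1):r_x\leq r\}\leq C(m,v,s)\,r^s\;.
\end{equation}

\begin{thm}\label{thm:einstein}
Let $(M^m,g)$ be a complete Einstein manifold with $\Ricci=c\,g$ and Weyl tensor $\mathcal{W}$. Let $\phi:M\to N$ be a harmonic morphism with dilation $\lambda$. Then the following assertions hold:

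{\rm (i)} $\sup\lambda^2\leq C(m,N)\,\bigl(|c|+\sup|\mathcal{W}|\bigr)$.

{\rm (ii)} If $|\Ricci|\leq m-1$ and $\vol B(p,1)>v>0$, then, for $0<q<4$,
$$\int_{B(p,1)}\lambda^q\leq C(m,N,v,q)\;.$$

{\rm (iii)} If $M$ is compact, with $|\Ricci|\leq m-1$, volume at least $v$ and diameter at most $D$, then the energy of $\phi$ is at most $C(m,N,v,D)$.
\end{thm}
\begin{proof}
The curvature tensor of $M$ is determined linearly by $c$ and $\mathcal W$, so (i) is immediate from Theorem \ref{thm:main}. The same theorem gives $\lambda(x)\leq C/r_x$. Choose $s$ with $q<s<4$. By \eqref{e:CN}, the set of points of $B(p,1)$ at which $\lambda\geq t$ has volume at most $C't^{-s}$ for $t\geq C$. The volume of $B(p,1)$ is bounded by Bishop's inequality, so integration in $t$ gives (ii). In (iii), the Bishop--Gromov inequality bounds the volumes of unit balls from below, and shows that a bounded number of them cover $M$. Now apply (ii) with $q=2$.
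\end{proof}

\begin{rem}\label{rem:final}
1) The Weyl term in (i) cannot be omitted. The Riemannian Schwarzschild metric
$$(1-r^{1-n})\,d\tau^2+(1-r^{1-n})^{-1}dr^2+r^2g_{S^n}$$
on $\R^2\times S^n$ is complete and Ricci-flat. The projection to $S^n$ is a harmonic morphism with dilation $1/r$. Thus Corollary \ref{cor:picard} does not extend to complete Ricci-flat domains.

2) We expect that every non-flat compact Riemannian manifold of dimension at least three has the Schwarz property, but we have not proved this. By Proposition \ref{prop:brody}, it would suffice to show that such a manifold receives no normalized harmonic morphism from $\R^m$. Our argument for positive curvature depends on the eigenfunctions of Lemma \ref{lem:cross}.
\end{rem}

\appendix

\section{A remark on uniform analyticity}

The following quantitative form of analytic regularity is of a standard kind. We include the proof because we need the radius of convergence to be uniform on $\R^m$.

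\begin{prop}\label{prop:analytic}
Let $c$ be a constant, and let $u:\R^m\to\R^\ell$ be a smooth solution of $\Delta u=-c\,|\nabla u|^2u$ with $u$ and $\nabla u$ bounded. Then $u$ extends to a bounded holomorphic map on $T_R$ for some $R>0$.
\end{prop}
\begin{proof}
By interior elliptic estimates, every derivative of $u$ is bounded. Fix an integer $J$. For a function $v$ with bounded derivatives, put
$$\|v\|_R=\sum_{|\gamma|\leq J}\sup|\partial^\gamma v|\;\frac{R^{|\gamma|}}{\gamma!}\;.$$
This norm is submultiplicative, and $\frac d{dR}\|v\|_R\leq\sum_j\|\partial_jv\|_R$. Set
$$A(R)=1+\sum_a\|u_a\|_R+\sum_{a,j}\|\partial_ju_a\|_R\;,\qquad B(R)=\sum_{a,j,k}\|\partial_j\partial_ku_a\|_R\;.$$
Then $A'\leq A+B$. The interior gradient estimate for Poisson's equation gives $\sup|\nabla v|\leq C(t^{-1}\sup|v|+t\sup|\Delta v|)$ for every $t>0$. Apply it to each $v=\partial^\gamma\partial_ju_a$, sum, and use the equation. We obtain
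$$B\leq C\bigl(t^{-1}A+t\,(A^3+A^2B)\bigr)\;,$$
with $C$ independent of $J$ and $R$. The choice $t=1/(2CA^2)$ gives $B\leq C'A^3$, and hence $A'\leq(1+C')A^3$.

As $A(0)$ does not depend on $J$, there is $R>0$ for which $A(R)$ is bounded independently of $J$. So the Taylor series of $u$ at any real point represents $u$, and it converges, with a uniform bound, on the polydisc of radius $R$ about that point. These polydiscs cover $T_R$. The sums agree on overlaps, since each overlap is convex and meets $\R^m$.
\end{proof}

\end{document}
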